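\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PiWM}{\Pi\cW\cM}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Rep}{\mathsf{ReprSp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\unit}{\mathbf{I}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Fin}{\mathsf{Fin}}
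\newcommand{\eq}{\mathsf{eq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\sh}[1]{\lvert #1\rvert}

\title{Fixpoints of Nested Polynomials of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pradic and Price proved that fibred polynomial endofunctors on containers have initial algebras, terminal coalgebras and a middle fixpoint $\zeta$. Fibredness rules out recursion through the first call of a sequential composition. We determine exactly when this restriction can be lifted.

We consider the functors generated by fibred polynomial functors, sequential composition in both arguments, and fixpoint binders. They all have initial algebras and terminal coalgebras if and only if the base category has enough families of propositions closed under dependent sums and certain universal quantifiers. This holds in represented spaces and in every topos with a natural number object. For generators with finite arities, it holds in every extensive locally cartesian closed category with $\cW$- and $\cM$-types. For countable arities it can fail: we build such a category in which a parameter-free functor has no fixpoint at all. We also show that $\zeta$ tolerates non-fibred parameters, but that its universal property does not extend to a non-fibred bound variable.
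\end{abstract}

\section{Introduction}

\subsection{Containers and sequential composition}

A \emph{container} $X$ in a category $\cC$ is an object $\sh X$ together with a family $(X_s)_{s:\sh X}$. It presents the polynomial functor $Z\mapsto\sum_s Z^{X_s}$, and hence a polymorphic datatype~\cite{AAG,GK}. It also presents a problem, with questions $s$ and answers $X_s$. Under the second reading, the morphisms of the category $\Cont(\cC)$ are reductions. Over represented spaces, they are an extensional form of Weihrauch reductions~\cite{PP25}.

The operation that concerns us is sequential composition $X\star Y$, in which one asks $Y$ a question and uses the answer to choose a question for $X$:
\[
\sh{X\star Y}=\sum_{s:\sh Y}\bigl(Y_s\to\sh X\bigr),
\qquad
(X\star Y)_{(s,f)}=\sum_{b:Y_s}X_{f(b)}.
\]
The questions of $X\star Y$ depend on the \emph{answers} of $Y$. To solve an equation such as $X\cong P+X\star X$, one therefore has to produce questions and answers simultaneously.

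\subsection{Fixpoints without fibredness}

Let $\cC$ be a \emph{$\PiWM$-category}, that is, an extensive locally cartesian closed category with dependent $\cW$- and $\cM$-types. The main theorem of Pradic and Price~\cite[\S3.2]{PP} provides an initial algebra $\mu F$, a terminal coalgebra $\nu F$ and a third fixpoint $\zeta F$ for each \emph{fibred polynomial} endofunctor $F$ of $\Cont(\cC)$. For such a functor, $\sh{F(X)}$ depends on $\sh X$ alone, so one can solve for the questions first and the answers second. The class includes $+$, $\times$, the parallel product $\otimes$, infinite parallelization $X\mapsto\widehat X$ and $X\mapsto X\star P$. It does not include $X\mapsto P\star X$, nor the iteration operators $X\mapsto X^\diamond$ and $X\mapsto X^\infty$. Pradic and Price point out that their theorem depends on fibredness, and they compute one non-fibred initial algebra by hand.

We add $\star$, as a functor of both arguments, and close under composition and fixpoints. We call the resulting functors \emph{nested}. The statement one would like is that all of them have initial algebras and terminal coalgebras over every $\PiWM$-category. It turns out to be false, and we identify exactly what is missing.

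The relevant parameter is the family $K$ of \emph{arities} of the generators, which says how many answers may be required in parallel. For instance, $\otimes$ has arity $2$ and $\widehat{(-)}$ has arity $\N$. Finite arities are always allowed. Our main result, Theorem~\ref{thm:main}, says that for every $\cC$ and $K$ the following are equivalent.
\begin{itemize}
\item All nested functors with arities in $K$ have initial algebras and terminal coalgebras, with parameters.
\item The functors in one explicit family each have some fixpoint.
\item The equality of each object belongs to a family of propositions that is closed under dependent sums and under universal quantification over the arities in $K$.
\end{itemize}
The third condition is easy to work with, and Figure~\ref{fig:summary} lists what comes out of it. Over sets and represented spaces, the two categories of main interest in~\cite{PP}, no restriction remains. Over an arbitrary $\PiWM$-category one may have either infinite arities, by~\cite{PP}, or unrestricted $\star$, by our theorem. One cannot have both: there is a $\PiWM$-category over which
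\begin{equation}\label{eq:bad}
X\quad\longmapsto\quad \unit+(\zeta Y.\,1+Y)\star\widehat X
\end{equation}
has no fixpoint.

\begin{figure}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Functors & Base category & $\mu$ and $\nu$\\
\hline\hline
fibred, any arities & any $\PiWM$-category & exist~\cite{PP}\\
\hline
nested, finite arities & any $\PiWM$-category & exist (Theorem~\ref{thm:yes})\\
\hline
nested, any arities & any $\PiWM$ quasitopos & exist (Theorem~\ref{thm:yes})\\
\hline
nested, any arities & represented spaces & exist (Theorem~\ref{thm:yes})\\
\hline
nested, arity $\N$ & some $\PiWM$-category & can fail (Theorem~\ref{thm:no})\\
\hline
\end{tabular}
\caption{Existence of least and greatest fixpoints over $\Cont(\cC)$.}
\label{fig:summary}
\end{figure}

The proof of existence reverses the order used in the fibred case. We first solve an equation in $\cC$ for \emph{codes of answers}, without regard to which question they answer. The resulting object $Q$ gives a container $V$ whose questions are predicates on $Q$. The desired fixpoints are then ordinary $\cW$- and $\cM$-types indexed by $\sh V$.

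The definition of $\zeta F$ refers to the action of $F$ on objects of questions, so it presupposes fibredness in the bound variable. We show that fibredness in the other variables is unnecessary (Proposition~\ref{prop:zeta}). Thus $X^\infty=\zeta Y.\,Y\star X$ may occur under a binder for $X$. We also show that, even in $\Set$, no coalgebra of $X\mapsto(\unit+\unit)\star X$ has the universal property of $\zeta$ (Proposition~\ref{prop:nozeta}).

\subsection{Related and further work}

\paragraph{Fixpoints in fibrations.}
The closest work is~\cite{PP}, from which we take the setting, the fibred polynomial functors and $\zeta$. Lucatelli Nunes and V\'ak\'ar~\cite{LV} build initial algebras and terminal coalgebras in more general Grothendieck constructions, again for functors lying over a functor on the base. Our functors preserve cartesian morphisms, but need not lie over any such functor.

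\paragraph{Nested datatypes.}
Recursion through $\star$ is known to programmers from nested datatypes~\cite{BM}. Ghani, Malatesta and Nordvall Forsberg~\cite{GMN} show that inductive nested types are containers over sets. They use positive induction-recursion, an additional principle which they justify with a Mahlo cardinal. Other treatments use impredicative polymorphism~\cite{AMU} or locally presentable categories~\cite{JP}. Fu and Selinger~\cite{FS} represent inductive nested types such as bushes by ordinary indexed inductive types, so it was known that these examples need no universe. What is new here is the treatment of an arbitrary $\PiWM$-category, with parallel products, infinite arities and alternating binders, together with the necessary and sufficient condition and the counterexample.

\paragraph{Sources of the method.}
Replacing induction-recursion by an indexed $\cW$-type once a small object of codes is available is the idea of small induction-recursion~\cite{HMGMA}. The first half of Proposition~\ref{prop:slice} combines it with the lifting of adjunctions to algebras~\cite{HJ}. For terminal coalgebras we follow a pattern due to Levy~\cite{Levy}: a modal logic on a dual adjunction gives a corecursive algebra~\cite{CUV}, from which a factorization system extracts a terminal coalgebra. Levy extracts a subobject. Cartesian morphisms need not be monic, and we use an $\cM$-type in a slice instead. Our families of propositions are an intensional variant of Rosolini's dominances~\cite{Ros}, and we express their closure properties by cartesian morphisms as in~\cite{Awo}.

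\paragraph{What is left open.}
As in~\cite{PP}, our $\star$ is extensional. The composition used in Weihrauch complexity lives over a category that is only weakly locally cartesian closed, and we prove nothing about that setting.

\subsection{Plan of the paper}

Section~\ref{sec:background} fixes notation and lists the known results we use. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:models} verifies its condition in the positive cases of Figure~\ref{fig:summary} and gives the counterexample. Section~\ref{sec:operators} describes some operators that become definable, and the obstruction for $\zeta$.

\section{Background}\label{sec:background}

\subsection{Category theory}

Throughout, $\cC$ is a $\PiWM$-category, and we use extensional Martin-L\"of type theory as its internal language. A \emph{proposition} is a type any two of whose elements are equal. A functor between slices is \emph{polynomial} if it is isomorphic to some $\Sigma_u\Pi_p t^*$. Having dependent $\cW$- and $\cM$-types means that polynomial endofunctors of slices have initial algebras and terminal coalgebras. We identify $\cC/A\times\cC/B$ with $\cC/(A+B)$.

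We use the following standard facts~\cite{AAG,ACS,AGHMM,BD,GH,GK}.
\begin{enumerate}
\item[(P1)] Slices of $\cC$ are $\PiWM$-categories, and pullback functors preserve this structure.
\item[(P2)] Polynomial functors are closed under composition and tupling. If $\Phi:\cC/A\times\cC/B\to\cC/B$ is polynomial, so are $Z\mapsto\mu\,\Phi(Z,-)$ and $Z\mapsto\nu\,\Phi(Z,-)$.
\item[(P3)] If $\Phi$ is a polynomial endofunctor, the objects $\Phi^n(1)$ form an internal $\N$-indexed family. The terminal coalgebra of $\Phi$ is the type of sequences compatible with the maps $\Phi^n(!):\Phi^{n+1}(1)\to\Phi^n(1)$.
\item[(P4)] A polynomial functor remains polynomial when viewed as a functor into the slice over its value at the terminal object. Indeed, $\Sigma_u\Pi_pt^*$ becomes $\Pi_pt^*$.
\end{enumerate}

\begin{convention}\label{conv}
Functors, natural transformations and other operations are \emph{indexed}: they are given over every slice $\cC/\Gamma$, compatibly with pullback. They can thus be applied to data that depend on variables of the internal language. Properties of functors, including universal properties of their fixpoints, are required over every slice. We suppress $\Gamma$, since our constructions are stable under pullback by (P1).
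\end{convention}

\subsection{Containers}

A morphism $h:X\to Y$ of containers has a forward part $\sh h:\sh X\to\sh Y$ and a backward part $h^\sharp_s:Y_{\sh h(s)}\to X_s$. It is \emph{vertical} if $\sh h$ is the identity, and \emph{cartesian} if $h^\sharp$ is invertible. For $f:S\to\sh V$, the container $f^*V=(V_{f(s)})_{s:S}$ has a canonical cartesian morphism to $V$. Since $X\mapsto\sh X$ is a fibration, we have the following.
\begin{enumerate}
\item[(C1)] The functor $f\mapsto f^*V$ is an equivalence between $\cC/\sh V$ and the full subcategory of $\Cont(\cC)/V$ on the cartesian morphisms.
\item[(C2)] Every morphism is a vertical morphism followed by a cartesian one. If $k\circ u=v\circ e$ with $e$ vertical and $k$ cartesian, there is a unique $d$ with $d\circ e=u$ and $k\circ d=v$.
\end{enumerate}

The containers $1$, $\unit$ and $\bN$ have a single question, with answers $0$, $1$ and $\N$ respectively. The container $0$ has no questions. We put
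\[
\Fin=(\{0,\dots,n-1\})_{n:\N},\qquad \Eq_D=(x=y)_{(x,y):D\times D}.
\]
The coproduct $X+Y$ is the disjoint union of families. Both $X\times Y$ and $X\otimes Y$ have questions $(s,t):\sh X\times\sh Y$, with answers $X_s+Y_t$ and $X_s\times Y_t$ respectively. For a container $K$, the \emph{$K$-parallelization} of $X$ is given by
\[
\sh{\Par_KX}=\sum_{k:\sh K}\bigl(K_k\to\sh X\bigr),\qquad
(\Par_KX)_{(k,f)}=\prod_{b:K_k}X_{f(b)},
\]
and $\widehat X=\Par_{\bN}X$. On morphisms, $h\star k$ has forward part $(s,f)\mapsto(\sh k(s),\sh h\circ f\circ k^\sharp_s)$ and backward part $(b,a)\mapsto(k^\sharp b,h^\sharp a)$.

\subsection{Fibred polynomial functors}

A functor $F:\Cont(\cC)^k\to\Cont(\cC)$ is \emph{fibred polynomial}~\cite[\S3.1]{PP} if it preserves cartesian morphisms, lies over a polynomial functor $F_0:\cC^k\to\cC$ on questions, and induces polynomial functors $F_{\vec S}:\cC/(S^1+\dots+S^k)\to\cC/F_0(\vec S)$ on answers.

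\begin{lemma}\label{lem:nf}
Up to isomorphism, a fibred polynomial functor has the form
\begin{equation}\label{eq:nf}
\sh{F(\vec X)}=\sum_{i:I}\prod_{a:A_i}\sh{X^{\kappa(a)}},\qquad
F(\vec X)_{(i,f)}=\sum_{j:J_i}\prod_{b:B_{ij}}X^{\kappa(\alpha b)}_{f(\alpha b)}
\end{equation}
for some families $A,J,B$ and maps $\kappa:A_i\to\{1,\dots,k\}$ and $\alpha:B_{ij}\to A_i$.
\end{lemma}
\begin{proof}
The first formula says that $F_0$ is polynomial. In context $i:I$, split $A_i$ into a $k$-tuple along $\kappa$. The functor on answers at this tuple, evaluated at the question $(i,\id)$, is polynomial. So it has the form $(Y_a)_{a:A_i}\mapsto\sum_j\prod_bY_{\alpha b}$. For a general question $(i,f)$, the image under $F$ of the cartesian morphism $f^*\vec X\to\vec X$ is cartesian and sends $(i,\id)$ to $(i,f)$. This gives the second formula, naturally in $\vec X$.
\end{proof}

Indexing is not explicitly required in~\cite{PP}. Appendix~\ref{app} shows that requiring it excludes nothing over sets or represented spaces.

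We say that $F$ \emph{has arities in $K$} if it has a presentation~\eqref{eq:nf} with a cartesian morphism $(B_{ij})_{(i,j)}\to K+\Fin$. Projections, constants, $+$, $\times$ and $\otimes$ have arities in every $K$, including $K=0$. The functor $\Par_K$ has arities in $K$.

Let $F$ be a fibred polynomial endofunctor and $(S,c)$ the terminal $F_0$-coalgebra. The container $\zeta F$ has questions $S$, and its answers are the terminal coalgebra of the endofunctor $c^*\circ F_S$ of $\cC/S$.

\subsection{Represented spaces}

A represented space is a set in which each point has at least one \emph{name} in $\N^\N$, and no name is shared by two points. The morphisms of $\Rep$ are the functions realized by computable maps on names. This is a $\PiWM$-category (see~\cite{Bauer} and~\cite[\S2.4]{PP}). We call a function \emph{continuous} if it is realized by a continuous map on names. The points of dependent products are the continuous sections. They are named by codes $q$ of realizers, and we write $q\cdot p$ for the application of such a code to $p$. A \emph{subspace} is a subset with the inherited names. The conatural numbers $\Ninf$ are represented by naming $n$ by $0^n1^\omega$ and $\infty$ by $0^\omega$. The container $\zeta Y.\,1+Y$ is the inclusion $\{\infty\}\to\Ninf$~\cite[\S3.2]{PP}.

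\section{Fixpoints of nested polynomial functors}\label{sec:main}

\subsection{Nested polynomial functors}

Let $F:\Cont(\cC)^{k+1}\to\Cont(\cC)$. If every $F(\vec X,-)$ has an initial algebra, or every $F(\vec X,-)$ has a terminal coalgebra, these form a functor $G$ of $\vec X$, written $\mu F$ or $\nu F$. In both cases there are structure isomorphisms $c:G(\vec X)\to F(\vec X,G(\vec X))$. For $\vec h:\vec X\to\vec X'$, the morphism $G(\vec h)$ is the unique one such that
\begin{equation}\label{eq:Gh}
c'\circ G(\vec h)=F(\vec h,G(\vec h))\circ c .
\end{equation}
If every $F(\vec X,-)$ is fibred polynomial, we write $\zeta F$ for $\vec X\mapsto\zeta(F(\vec X,-))$. Its action on morphisms is given in Section~\ref{sec:zeta}.

\begin{definition}
Let $K$ be a container. The \emph{$K$-nested} functors form the least class of functors $\Cont(\cC)^k\to\Cont(\cC)$, for $k\ge0$, that
\begin{enumerate}
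\item contains $\star$ and the fibred polynomial functors with arities in $K$;
\item is closed under composition;
\item contains $\mu F$ and $\nu F$ whenever it contains $F$ and they exist;
\item contains $\zeta F$ whenever it contains $F$, every $F(\vec X,-)$ is fibred polynomial, and there is a cartesian morphism $\bN\to K$.
\end{enumerate}
A functor is \emph{nested} if it is $K$-nested for some $K$.
\end{definition}

The proviso on $K$ in the last clause reflects the fact that $\zeta$ creates countable arities: $\widehat X=\zeta Y.\,X\otimes Y$.

\begin{definition}
Let $D$ be an object of $\cC$. A \emph{$(K,D)$-dominance} is a container $U$ whose types of answers are propositions, equipped with a cartesian morphism
\[
\unit+\Eq_D+U\star U+\Par_KU\longrightarrow U .
\]
\end{definition}

We call $u:\sh U$ a \emph{code} for the proposition $[u]=U_u$. The structure provides codes $\top$, $\eq(x,y)$, $\sigma(u,f)$ and $\forall_{b:K_k}u_b$ for the propositions
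\[
1,\qquad x=y,\qquad \sum_{e:[u]}[f(e)],\qquad \prod_{b:K_k}[u_b],
\]
where $f:[u]\to\sh U$. No equations between codes are imposed. From $\top$ and $\sigma$ we obtain, by recursion on $n$, codes for conjunctions of length $n$. Hence $\forall$ is available for all arities in $K+\Fin$. A $(K,D+D')$-dominance is in particular a $(K,D)$-dominance.

\begin{theorem}\label{thm:main}
For a $\PiWM$-category $\cC$ and a container $K$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $K$-nested $F:\Cont(\cC)^{k+1}\to\Cont(\cC)$ and every $\vec X$, the functor $F(\vec X,-)$ has an initial algebra and a terminal coalgebra.
\item[(b)] For every container $P$, there is a container $X$ with $X\cong P+X\star X+\Par_KX$.
\item[(c)] For every object $D$, there is a $(K,D)$-dominance.
\end{enumerate}
\end{theorem}

The substance is that (c) implies (a). We isolate two properties of a functor, one about questions and one about answers. We then show that they give fixpoints, and that the fixpoints inherit them.

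\subsection{Moving to a single slice}

\begin{definition}
A functor $F:\Cont(\cC)^k\to\Cont(\cC)$ is \emph{slicewise polynomial} if it preserves cartesian morphisms and, for every $\vec V$, the functor
\[
F/\vec V:\ \cC/\sh{V^1}\times\dots\times\cC/\sh{V^k}\longrightarrow\cC/\sh{F(\vec V)}
\]
that it induces through (C1) is polynomial.
\end{definition}

An algebra $a:F(V)\to V$ is \emph{cartesian} if $a$ is. It is \emph{corecursive} if, for every coalgebra $c:X\to F(X)$, there is exactly one $h:X\to V$ with $h=a\circ F(h)\circ c$. Such an $h$ is called a \emph{coalgebra-to-algebra morphism}.

\begin{proposition}\label{prop:slice}
Let $F$ be a slicewise polynomial endofunctor with a cartesian algebra $(V,a)$.
\begin{enumerate}
\item $F$ has an initial algebra, and the algebra morphism $\mu F\to V$ is cartesian.
\item If $a$ is corecursive, then $F$ has a terminal coalgebra, and the coalgebra-to-algebra morphism $\nu F\to V$ is cartesian.
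\end{enumerate}
Under \textup{(C1)}, these are the initial algebra and the terminal coalgebra of the polynomial endofunctor $F_a=\Sigma_{\sh a}\circ(F/V)$ of $\cC/\sh V$.
\end{proposition}

\begin{proof}
Let $E:\cC/\sh V\to\Cont(\cC)$ send $w$ to $w^*V$. Under (C1), $F_a$ sends a cartesian $p:M\to V$ to $a\circ F(p)$. So $FE\cong EF_a$, and $E$ takes (co)algebras of $F_a$ to (co)algebras of $F$.

\emph{Initial algebra.} By the definition of container morphisms, $E$ has the right adjoint
\[
E_*(Y)=\Bigl(\sum_{t:\sh Y}(Y_t\to V_v)\Bigr)_{v:\sh V}.
\]
Let $\varepsilon$ be the counit. Given an algebra $b:F(Y)\to Y$, make $E_*Y$ an $F_a$-algebra by transposing
\[
EF_aE_*Y\cong FEE_*Y\xrightarrow{\ F(\varepsilon)\ }FY\xrightarrow{\ b\ }Y .
\]
Let $(W,m)$ be an $F_a$-algebra, and let $g:W\to E_*Y$ have transpose $\bar g:EW\to Y$. The equation saying that $g$ is an algebra morphism transposes to $\bar g\circ E(m)=b\circ F(\bar g)$, which says that $\bar g$ is one. Hence $E(\mu F_a)$ is an initial $F$-algebra. Its cartesian projection to $V$ is an algebra morphism, because its structure map is a morphism over $V$.

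\emph{Terminal coalgebra.} Let $M=E(\nu F_a)$, with structure $m:M\to F(M)$ and projection $p:M\to V$. Then $p=a\circ F(p)\circ m$. Let $(X,c)$ be a coalgebra and $h:X\to V$ its coalgebra-to-algebra morphism. Factor $h=k\circ e$ with $e:X\to X'$ vertical and $k:X'\to V$ cartesian. We have $k\circ e=(a\circ F(k))\circ(F(e)\circ c)$, and $a\circ F(k)$ is cartesian. So (C2) gives $c':X'\to F(X')$ with
\[
c'\circ e=F(e)\circ c\qquad\text{and}\qquad a\circ F(k)\circ c'=k .
\]
The second equation makes $(k,c')$ an $F_a$-coalgebra.

If $g:X\to M$ is a coalgebra morphism, then $p\circ g$ is a coalgebra-to-algebra morphism, so $p\circ g=h$. By (C2), the morphisms $g$ with $p\circ g=h$ correspond bijectively, via $g=g'\circ e$, to the morphisms $g':X'\to M$ with $p\circ g'=k$. Such a $g$ is a coalgebra morphism exactly when
\[
m\circ g'\circ e=F(g')\circ c'\circ e .
\]
Both $m\circ g'$ and $F(g')\circ c'$ give $k$ when followed by the cartesian morphism $a\circ F(p)$. By uniqueness in (C2), we may therefore cancel $e$. Thus coalgebra morphisms $X\to M$ correspond to $F_a$-coalgebra morphisms $(k,c')\to\nu F_a$, and there is exactly one of these.
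\end{proof}

In particular, a slicewise polynomial endofunctor has an initial algebra as soon as it has any fixpoint. It remains to find $V$.

\subsection{Coding answers}

Fix a dominance $U$. The type of \emph{partial solutions} of a container $X$ is
\[
HX=\prod_{s:\sh X}\ \sum_{u:\sh U}\bigl([u]\to X_s\bigr).
\]
At each question $s$, a partial solution $p$ has a code $u$, which we denote $p{\downarrow}s$. When $[u]$ holds, we say that $p$ is \emph{defined} at $s$, and write $p(s):X_s$ for its value. We write $p\sqsubseteq p'$ if $p'$ is defined wherever $p$ is, with the same value. This is only a preorder, since equality of partial solutions includes equality of codes.

A morphism $h:X\to Y$ induces a monotone map $Hh:HY\to HX$. At $s$, the partial solution $Hh(p)$ has code $p{\downarrow}\sh h(s)$ and value $h^\sharp_s(p(\sh h(s)))$. This makes $H$ a contravariant functor.

For an object $R$, let $U^R$ be the container with questions $v:R\to\sh U$ and answers $\sum_{r:R}[v(r)]$. By currying, families $x:R\to HX$ correspond bijectively to morphisms $x^\flat:X\to U^R$, and
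\begin{equation}\label{eq:flat}
(Hh\circ x)^\flat=x^\flat\circ h .
\end{equation}
We call $x$ an \emph{enumeration} if $x^\flat$ is cartesian. This means that for every $s$ and every $a:X_s$ we are given an $r:R$ such that $x_r$ is defined at $s$ with value $a$, and that this $r$ is unique. By~\eqref{eq:flat}, if $x$ is an enumeration and $h$ is cartesian, then $Hh\circ x$ is an enumeration.

\begin{lemma}\label{lem:enum}
If $U$ has codes for the equality of $\sh X$, then $X$ has an enumeration.
\end{lemma}
\begin{proof}
Take $R=\sum_sX_s$. At $s'$, let $x_{(s,a)}$ have code $\eq(s,s')$ and value $a$.
\end{proof}

In the next definition, compositions of tuples are taken componentwise, and families are ordered pointwise.

\begin{definition}
A \emph{coding} of $F:\Cont(\cC)^k\to\Cont(\cC)$ over $U$ consists of a polynomial functor $T:\cC^k\to\cC$ and an operation taking families $x^l:R^l\to HX^l$, for $1\le l\le k$, to a family $\delta[\vec x]:T(\vec R)\to HF(\vec X)$, such that:
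\begin{enumerate}
\item[(N)] $\delta[H\vec h\circ\vec x\circ\vec r\,]=HF(\vec h)\circ\delta[\vec x]\circ T(\vec r)$ for all container morphisms $\vec h$ and maps $\vec r$;
\item[(M)] if $\vec x\sqsubseteq\vec x'$, then $\delta[\vec x]\sqsubseteq\delta[\vec x']$;
\item[(E)] if each $x^l$ is an enumeration, then so is $\delta[\vec x]$.
\end{enumerate}
We call $F$ \emph{$K$-coded} if it is slicewise polynomial and there is an object $D$ such that $F$ has a coding over every $(K,D)$-dominance.
\end{definition}

\begin{lemma}\label{lem:gen}
The functor $\star$ and the fibred polynomial functors with arities in $K$ are $K$-coded. The $K$-coded functors are closed under composition.
\end{lemma}

\begin{proof}
\emph{Sequential composition.} The formula for $h\star k$ shows that $\star$ preserves cartesian morphisms. The functor $\star/(X,Y)$ takes families $Z$ over $\sh X$ and $Z'$ over $\sh Y$ to the family with fibre $Z'_s\times\prod_{b:Y_s}Z_{f(b)}$ over $(s,f)$. This is polynomial.

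Put $T(R,R')=R\times R'$. At the question $(s,f)$, let $\delta[x,y]_{(r,r')}$ have code
\[
\sigma\bigl(y_{r'}{\downarrow}s,\ \lambda e.\ x_r{\downarrow}f(y_{r'}(s))\bigr).
\]
Its value is $(b,x_r(f(b)))$, where $b=y_{r'}(s)$. Condition (M) is immediate. For (N), consider morphisms $h$ and $k$, and evaluate $\delta[x,y]$ at $(\sh k(s),\sh h\circ f\circ k^\sharp)$. The code obtained is literally that of $\delta[Hh\circ x,Hk\circ y]$ at $(s,f)$, and the values correspond under $(h\star k)^\sharp$. Naturality in $R$ and $R'$ is clear. For (E), given an answer $(b,a)$, the component $b$ determines $r'$, and then $a:X_{f(b)}$ determines $r$.

\emph{Fibred polynomial functors.} Take $F$ as in~\eqref{eq:nf}. The functor $F/\vec X$ takes $\vec Z$ to the family with fibre $\prod_aZ^{\kappa(a)}_{f(a)}$ over $(i,f)$, so it is polynomial. Let $D=I$ and
\[
T(\vec R)=\sum_{i:I}\sum_{j:J_i}\prod_{b:B_{ij}}R^{\kappa(\alpha b)} .
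\]
Omitting the superscripts, let $\delta[\vec x]_{(i,j,r)}$ have, at the question $(i',f)$, the code and value
\[
\sigma\bigl(\eq(i,i'),\ \lambda e.\ \forall_{b:B_{ij}}\ x_{r(b)}{\downarrow}f(\alpha b)\bigr)
\qquad\text{and}\qquad
\bigl(j,\ \lambda b.\ x_{r(b)}(f(\alpha b))\bigr).
\]
The quantifier is available because $F$ has arities in $K$. Since $F(\vec h)$ acts by composing $f$ with the forward parts and applying the backward parts in each coordinate $b$, condition (N) holds. Condition (M) is immediate. For (E), an answer $(j',(a_b)_b)$ to $(i',f)$ forces $i=i'$ and $j=j'$, and each $a_b$ determines $r(b)$.

\emph{Composition.} Slicewise polynomial functors compose by (P2). For $F\circ(G_1,\dots,G_m)$, take the sum of the objects $D$, the composite of the functors $T$, and the operation $\delta^F[\delta^{G_1}[\vec x],\dots,\delta^{G_m}[\vec x]]$. Each of (N), (M) and (E) follows from the same condition for $F$ and the $G_i$.
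\end{proof}

\subsection{Least and greatest fixpoints}

Let $F:\Cont(\cC)^{k+1}\to\Cont(\cC)$ have a coding $(T,\delta)$ over $U$. Fix families $\vec x:\vec R\to H\vec X$, and let $(Q,\inn)$ be the initial algebra of $T(\vec R,-)$. For each coalgebra $c:Y\to F(\vec X,Y)$, there is a unique $y:Q\to HY$ such that
\begin{equation}\label{eq:y}
y\circ\inn=Hc\circ\delta[\vec x,y].
\end{equation}
Indeed, $\delta[\vec x,y]=\delta[\vec x,\id]\circ T(\id,y)$ by (N). So~\eqref{eq:y} says that $y$ is an algebra morphism to $(HY,\ Hc\circ\delta[\vec x,\id])$.

\begin{lemma}\label{lem:corec}
Suppose that the $\vec x$ are enumerations. Let $V=U^Q$, and let $\eta:Q\to HV$ be the family with $\eta^\flat=\id$. Then
\[
a=\bigl(\delta[\vec x,\eta]\circ\inn^{-1}\bigr)^\flat:\ F(\vec X,V)\longrightarrow V
\]
is a cartesian corecursive algebra. The coalgebra-to-algebra morphism from $(Y,c)$ is $y^\flat$, where $y$ solves~\eqref{eq:y}.
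\end{lemma}

\begin{proof}
The family $\eta$ is an enumeration and $\inn$ is invertible, so $a$ is cartesian by (E). Every morphism $Y\to V$ is $y^\flat$ for a unique $y:Q\to HY$, and $y=H(y^\flat)\circ\eta$ by~\eqref{eq:flat}. By~\eqref{eq:flat} and (N),
\[
a\circ F(\id,y^\flat)\circ c
=\bigl(Hc\circ HF(\id,y^\flat)\circ\delta[\vec x,\eta]\circ\inn^{-1}\bigr)^\flat
=\bigl(Hc\circ\delta[\vec x,y]\circ\inn^{-1}\bigr)^\flat .
\]
This equals $y^\flat$ if and only if~\eqref{eq:y} holds.
\end{proof}

\begin{proposition}\label{prop:munu}
Assume condition \textup{(c)} of Theorem~\ref{thm:main}. If $F:\Cont(\cC)^{k+1}\to\Cont(\cC)$ is $K$-coded, then $\mu F$ and $\nu F$ exist and are $K$-coded.
\end{proposition}

\begin{proof}
Let $D$ witness that $F$ is $K$-coded. We treat $\gamma=\mu$ and $\gamma=\nu$ together.

\emph{Existence.} Given $\vec X$, take a $(K,\,D+\sh{X^1}+\dots+\sh{X^k})$-dominance. (If $\vec X$ lives over a slice, use the underlying objects of $\cC$ and pull the dominance back.) Lemma~\ref{lem:enum} gives enumerations $\vec x$, and Lemma~\ref{lem:corec} gives a cartesian corecursive algebra $(V,a)$ for $F(\vec X,-)$. This functor is slicewise polynomial, so Proposition~\ref{prop:slice} applies. We obtain the functor $G=\gamma F$.

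\emph{$G$ is slicewise polynomial.} Keep $\vec X$, $\vec x$, $V$ and $a$. The functor $\Phi=\Sigma_{\sh a}\circ F/(\vec X,V)$ is polynomial. Let $\vec f$ be a tuple of maps into the $\sh{X^l}$, with associated cartesian morphisms $\vec h:\vec f^{\,*}\vec X\to\vec X$. The families $H\vec h\circ\vec x$ are enumerations with the same domains $\vec R$. Lemma~\ref{lem:corec} applied to them gives the same container $V$. By (N) and~\eqref{eq:flat}, it gives the algebra $a\circ F(\vec h,\id)$. Proposition~\ref{prop:slice} therefore yields
\[
G(\vec f^{\,*}\vec X)\ \cong\ \bigl(\gamma\,\Phi(\vec f,-)\bigr)^*V .
\]
This is natural in $\vec f$. Indeed, a map $\vec f\to\vec f'$ induces a map $\gamma\,\Phi(\vec f,-)\to\gamma\,\Phi(\vec f',-)$ compatible with the structure maps. The corresponding cartesian morphism of containers satisfies~\eqref{eq:Gh}, so it is the one given by $G$.

Taking $\vec f'=\id$ shows that $G$ preserves cartesian morphisms into $\vec X$, and $\vec X$ was arbitrary. Moreover, $G/\vec X$ is the functor $\vec f\mapsto\gamma\,\Phi(\vec f,-)$ viewed over its value at $\id$. It is polynomial by (P2) and (P4).

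\emph{$G$ has codings.} Now let $U$ be any $(K,D)$-dominance, and $(T,\delta)$ a coding of $F$ over it. For both values of $\gamma$, put $T^G(\vec R)=\mu\,T(\vec R,-)$, which is polynomial by (P2). Let $\delta^G[\vec x]$ be the solution $y$ of~\eqref{eq:y} for the structure isomorphism $c:G(\vec X)\to F(\vec X,G(\vec X))$.

For (N), let $\vec x=H\vec h\circ\vec x'\circ\vec r$ and $y'=\delta^G[\vec x']$. Put $y=HG(\vec h)\circ y'\circ T^G(\vec r)$. Using~\eqref{eq:y} for $y'$, then~\eqref{eq:Gh}, then (N) for $\delta$, we get
\begin{align*}
y\circ\inn
&=HG(\vec h)\circ Hc'\circ\delta[\vec x',y']\circ T(\vec r,T^G(\vec r))\\
&=Hc\circ HF(\vec h,G(\vec h))\circ\delta[\vec x',y']\circ T(\vec r,T^G(\vec r))\\
&=Hc\circ\delta[\vec x,y].
\end{align*}
Hence $y=\delta^G[\vec x]$.

For (M), let $\vec x\sqsubseteq\vec x'$, with solutions $y$ and $y'$. Let $m$ be the inclusion of the subobject $\{q\mid y_q\sqsubseteq y'_q\}$ of $Q$. Then
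\[
y\circ\inn\circ T(\id,m)=Hc\circ\delta[\vec x,y\circ m]\ \sqsubseteq\ Hc\circ\delta[\vec x',y'\circ m]=y'\circ\inn\circ T(\id,m).
\]
So this subobject is a subalgebra, and by initiality it is all of $Q$.

For (E), let the $\vec x$ be enumerations. By Lemma~\ref{lem:corec}, $\delta^G[\vec x]^\flat$ is the coalgebra-to-algebra morphism from $(G(\vec X),c)$ to a cartesian corecursive algebra. When $\gamma=\mu$, this is the algebra morphism out of the initial algebra. In both cases it is cartesian by Proposition~\ref{prop:slice}.
\end{proof}

\subsection{The middle fixpoint}\label{sec:zeta}

Suppose that every $F(\vec X,-)$ is fibred polynomial. Fix $\vec X$. Let $(S,c)$ be the terminal coalgebra of the induced functor on questions, and $\Phi$ the polynomial endofunctor of $\cC/S$ whose terminal coalgebra defines $Z=\zeta F(\vec X)$. Let $Z_n$ be the container with questions $S$ and answers $\Phi^n(1)$. There are isomorphisms $z_n:Z_{n+1}\to F(\vec X,Z_n)$ with forward part $c$. There are also vertical morphisms $\iota_n:Z_n\to Z_{n+1}$ with backward part $\Phi^n(!)$, and
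\begin{equation}\label{eq:iota}
z_{n+1}\circ\iota_{n+1}=F(\id,\iota_n)\circ z_n .
\end{equation}
By (P3), an answer in $Z_s$ is a sequence of answers $a_n:(Z_n)_s$ with $\iota_n^\sharp(a_{n+1})=a_n$. All inductions on $n$ below are internal, as Convention~\ref{conv} allows.

Let $\vec h:\vec X\to\vec X'$, and use primes for the data attached to $\vec X'$. The forward part of $F(\vec h,\id_Y)$ depends only on $\sh Y$, by naturality along the vertical morphism $Y\to(0)_{s:\sh Y}$. So it is a natural transformation between the functors on questions, and it induces a map $g:S\to S'$ of their terminal coalgebras. Let $g_0:Z_0\to Z'_0$ be the unique morphism with forward part $g$, and put
\[
g_{n+1}=(z'_n)^{-1}\circ F(\vec h,g_n)\circ z_n .
\]
By induction, each $g_n$ has forward part $g$, and $g_{n+1}\circ\iota_n=\iota'_n\circ g_n$. The base case of this equation holds because a morphism out of $Z_0$ is determined by its forward part, and the step is~\eqref{eq:iota}. We define $\zeta F(\vec h)$ to have forward part $g$ and backward part $(a_n)_n\mapsto(g_n^\sharp a_n)_n$. This is functorial in $\vec h$ because $g$ and the $g_n$ are. Passing to the limit in the recursion shows that it satisfies~\eqref{eq:Gh} for the isomorphisms $Z\cong F(\vec X,Z)$.

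\begin{proposition}\label{prop:zeta}
Suppose that $F$ is $K$-coded, that every $F(\vec X,-)$ is fibred polynomial, and that there is a cartesian morphism $\bN\to K$. Then $\zeta F$ is $K$-coded.
\end{proposition}

\begin{proof}
\emph{Questions.} If $\vec h$ is cartesian, then so is every $g_n$ by induction, and hence so is $\zeta F(\vec h)$. The container $(0)_{s:A}$ is the pullback of the container $1$ along $A\to1$. Since $F/(\vec X,1)$ is polynomial, so is the functor
\[
(\vec f,A)\longmapsto\sh{F(\vec f^{\,*}\vec X,(0)_{s:A})}.
\]
Its terminal coalgebra in $A$ is $\sh{\zeta F(\vec f^{\,*}\vec X)}$, naturally in $\vec f$. By (P2) and (P4), $\zeta F$ is slicewise polynomial.

\emph{The coding.} Let $(T,\delta)$ be a coding of $F$ over a $(K,D)$-dominance. Put $T^\zeta(\vec R)=\nu\,T(\vec R,-)$, which is polynomial by (P2). By (P3), it consists of the compatible sequences in the chain
\[
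Q_0=1,\qquad Q_{n+1}=T(\vec R,Q_n),\qquad \pi_n:Q_{n+1}\to Q_n,\qquad\pi_{n+1}=T(\id,\pi_n).
\]
Given $\vec x$, define families $y_n:Q_n\to HZ_n$ as follows. The single member of $y_0$ has code $\top$ at every question, and
\[
y_{n+1}=Hz_n\circ\delta[\vec x,y_n].
\]
We claim that
\begin{equation}\label{eq:chain}
H\iota_n\circ y_{n+1}\ \sqsubseteq\ y_n\circ\pi_n .
\end{equation}
For $n=0$ this holds because $y_0$ is defined everywhere and answers in $Z_0$ are unique. The step follows from~\eqref{eq:iota}, (N) and (M):
\[
H\iota_{n+1}\circ y_{n+2}
=Hz_n\circ\delta[\vec x,H\iota_n\circ y_{n+1}]
\ \sqsubseteq\ Hz_n\circ\delta[\vec x,y_n\circ\pi_n]
=y_{n+1}\circ\pi_{n+1}.
\]
For a compatible sequence $q=(q_n)_n$, let $\delta^\zeta[\vec x]_q$ have, at $s$, the code $\forall_{n:\N}\ y_n(q_n){\downarrow}s$ and the value $(y_n(q_n)(s))_n$. This sequence of values is compatible by~\eqref{eq:chain}.

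\emph{The three conditions.} Let $\vec x=H\vec h\circ\vec x'\circ\vec r$, and let $r_n:Q_n\to Q'_n$ be the maps induced by $\vec r$. By induction, using (N) for $\delta$ and the definition of $g_{n+1}$, we have $y_n=Hg_n\circ y'_n\circ r_n$. This gives (N) for $\delta^\zeta$. Likewise, $\vec x\sqsubseteq\vec x'$ gives $y_n\sqsubseteq y'_n$ for all $n$, which proves (M).

Finally, let the $\vec x$ be enumerations. Then every $y_n$ is an enumeration, by induction using (E) for $\delta$. Let $(a_n)_n$ be an answer in $Z_s$. For each $n$ there is a unique $q_n$ such that $y_n(q_n)$ is defined at $s$ with value $a_n$. By~\eqref{eq:chain}, $y_n(\pi_nq_{n+1})$ is defined at $s$ with value $\iota_n^\sharp(a_{n+1})=a_n$. Hence $\pi_nq_{n+1}=q_n$. So $(q_n)_n$ belongs to $T^\zeta(\vec R)$, and it is the only element giving the answer $(a_n)_n$. This proves (E).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
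Assume (c). By Lemma~\ref{lem:gen} and Propositions~\ref{prop:munu} and~\ref{prop:zeta}, every $K$-nested functor is $K$-coded. Proposition~\ref{prop:munu} then gives (a).

Assume (a). The functor $X\mapsto P+X\star X+\Par_KX$ is $K$-nested, so Lambek's lemma gives (b).

Assume (b), and let $X$ be a fixpoint for $P=\unit+\Eq_D$. Let $U$ be the restriction of $X$ to the questions $s$ such that $\prod_{a,a':X_s}a=a'$. The inclusion $U\to X$ is cartesian, so we obtain a cartesian morphism $P+U\star U+\Par_KU\to X$. The types of answers of its domain are propositions, because propositions are closed under dependent sums and products. It therefore factors through $U$, which is thus a $(K,D)$-dominance.
\end{proof}

\section{Categories with and without dominances}\label{sec:models}

\subsection{Where the fixpoints exist}

\begin{theorem}\label{thm:yes}
The equivalent conditions of Theorem~\ref{thm:main} hold in each of the following cases:
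\begin{enumerate}
\item $\cC$ is any $\PiWM$-category and $K=0$;
\item $\cC$ is a $\PiWM$-category that is a quasitopos, and $K$ is arbitrary;
\item $\cC=\Rep$ and $K$ is arbitrary.
\end{enumerate}
\end{theorem}

The second case includes all toposes with a natural number object, since these are $\PiWM$-categories~\cite{MP,GH,BD}.

\begin{proof}
In each case we construct a $(K,D)$-dominance for a given $D$.

\emph{Finite arities.} We use the free monad on $\Eq_D$ (cf.~\cite[\S4]{GK}). Let $\sh U$ be the $\cW$-type with a leaf $\top$ and nodes $\mathsf{n}(x,y,f)$, for $x,y:D$ and $f:(x=y)\to\sh U$. Let $[-]$ be the inductive family with
\[
[\top]\cong1,\qquad[\mathsf{n}(x,y,f)]\cong\sum_{e:x=y}[f(e)].
\]
By induction, each $[u]$ is a proposition. Put $\eq(x,y)=\mathsf{n}(x,y,\lambda e.\top)$, and define $\sigma$ by recursion on its first argument:
\[
\sigma(\top,g)=g(*),\qquad
\sigma(\mathsf{n}(x,y,f),g)=\mathsf{n}\bigl(x,y,\ \lambda e.\,\sigma(f(e),\lambda e'.\,g(e,e'))\bigr).
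\]
Induction on $u$ and associativity of $\sum$ give $[\sigma(u,g)]\cong\sum_{e:[u]}[g(e)]$. As $\Par_0U=0$, nothing more is needed.

\emph{Quasitoposes.} Let $U$ be the classifier $1\to\Omega$ of regular monomorphisms. A container, viewed as a map from answers to questions, has a cartesian morphism to $U$ exactly when it is a regular monomorphism. This is the case for $\unit$ and for the diagonal $\Eq_D$. It is the case for $U\star U$ because regular monomorphisms in a quasitopos compose, and for $\Par_KU$ because dependent products preserve equalizers.

\emph{Represented spaces.} Here we build the codes by hand. Consider the set of well-founded terms generated by
\[
\top,\qquad\eq(x,y),\qquad\sigma(u),\qquad\sigma(u,u'),\qquad\forall(k,f),
\]
where $x,y\in D$, $k\in\sh K$, and $f$ is any function from $K_k$ to terms. Define truth by recursion: $\top$ is true, $\eq(x,y)$ is true iff $x=y$, $\sigma(u)$ is false, $\sigma(u,u')$ is true iff $u$ and $u'$ are, and $\forall(k,f)$ is true iff all $f(b)$ are. Then define names by recursion, using the first entry as a tag:
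\begin{itemize}
\item $0^\omega$ names $\top$;
\item $1\langle p,q\rangle$ names $\eq(x,y)$ if $p$ names $x$ and $q$ names $y$;
\item $2\langle p,q\rangle$ names $\sigma(u)$ if $p$ names $u$ and $u$ is false;
\item $2\langle p,q\rangle$ names $\sigma(u,u')$ if $p$ names $u$, $u$ is true, and $q\cdot p'$ names $u'$ for every name $p'$ of $u$;
\item $3\langle p,q\rangle$ names $\forall(k,f)$ if $p$ names $k$, and $q\cdot r$ names $f(b)$ whenever $r$ names $b\in K_k$.
\end{itemize}
By induction on terms, no term shares a name with a different term. So the terms that have a name form a represented space $\sh U$. Let $U$ be the inclusion of the subspace of true terms.

A question to $U\star U$ is either a false $u$, or a true $u$ together with some $u'$. Its names are the pairs $\langle p,q\rangle$ in the third and fourth clauses. Similarly, the second and fifth clauses describe the names of questions to $\Eq_D$ and $\Par_KU$. Prefixing the tags therefore realizes a map from the questions of $\unit+\Eq_D+U\star U+\Par_KU$ to $\sh U$. A question has an answer, necessarily unique, exactly when its image is true. In that case a name of the answer can be computed from the name $\langle p,q\rangle$ of the question: use $p$ for $\Eq_D$, the pair $\langle p,q\cdot p\rangle$ for $U\star U$, and $q$ for $\Par_KU$. So the map is the forward part of a cartesian morphism.
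\end{proof}

\subsection{A category where they do not}

\begin{theorem}\label{thm:no}
There is a full subcategory $\cS$ of $\Rep$, closed under finite limits, finite coproducts, dependent products and dependent $\cW$- and $\cM$-types, such that the endofunctor~\eqref{eq:bad} of $\Cont(\cS)$ has no cartesian algebra. In particular, it has no fixpoint, no initial algebra and no terminal coalgebra.
\end{theorem}

We measure by an ordinal how badly limits in a space fail to be unique. The type formers keep this ordinal below $\omega^\omega$, whereas a fixpoint of~\eqref{eq:bad} cannot respect any such bound.

Let $\Lambda$ be the countable ordinal $\omega^\omega$. The ordinals below $\Lambda$ are closed under sums and under $\rho\mapsto\rho\cdot\omega$. Fix a bijection $\Lambda\cong\N$, so that a family $p=(p_\beta)_{\beta<\Lambda}$ of conatural numbers is coded by a point of $\N^\N$. Let $L$ be the set $\Lambda\times\N$, represented as follows:
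\[
p\text{ names }(\beta,n)\quad\iff\quad p_\beta=n\ \text{ and }\ p_\xi=\infty\text{ for all }\xi<\beta .
\]
The entries after $\beta$ are unconstrained. Let $L_\beta$ be the subspace of points $(\xi,n)$ with $\xi\ge\beta$.

\begin{definition}
Let $\rho<\Lambda$. A represented space $X$ \emph{has depth at most $\rho$} if, for every $\beta<\Lambda$, every continuous function $L_\beta\to X$ is constant on $L_{\beta+\rho}$. Let $\cS$ consist of the spaces that have depth at most $\rho$ for some $\rho<\Lambda$.
\end{definition}

\begin{lemma}\label{lem:depth}
\begin{enumerate}
\item The spaces $0$ and $1$ have depth at most $0$, and $2$ has depth at most $1$.
\item If the points of $X$ are separated by continuous functions into spaces of depth at most $\rho$, then $X$ has depth at most $\rho$.
\item If $g:X\to Y$ is continuous, $Y$ has depth at most $\rho$, and every fibre of $g$ has depth at most $\rho'$, then $X$ has depth at most $\rho+\rho'$.
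\end{enumerate}
\end{lemma}

\begin{proof}
Only the claim about $2$ needs an argument in (1). Let $f:L_\beta\to2$ be continuous, and let $p$ name $z\in L_{\beta+1}$. Replacing the entry $p_\beta=\infty$ by $n$ gives a name of $(\beta,n)$, and these names converge to $p$. Hence $f(z)=f(\beta,n)$ for all large $n$. It follows that $f(z)$ does not depend on $z$.

Item (2) follows by composing with the separating functions. For (3), let $f:L_\beta\to X$ be continuous. It maps $L_{\beta+\rho}$ into a single fibre of $g$, so it is constant on $L_{\beta+\rho+\rho'}$.
\end{proof}

\begin{lemma}\label{lem:closed}
The subcategory $\cS$ has the closure properties listed in Theorem~\ref{thm:no}. It is therefore a $\PiWM$-category.
\end{lemma}

\begin{proof}
Finite limits are covered by Lemma~\ref{lem:depth}(2), and coproducts by applying (3) to $X+Y\to2$. Let $g:A\to B$ and $E\to A$ be maps in $\cS$. The points of the fibre of $\Pi_gE$ over $b$ are separated by the evaluations at the points $a\in g^{-1}(b)$. Each evaluation is a continuous function into $E$, as one sees by fixing a name of $a$. So all fibres satisfy the depth bound of $E$, and $\Pi_gE$ is in $\cS$ by (3).

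Consider a polynomial endofunctor given by $T\xleftarrow{t}A\to I\to T$, where $I$ has depth at most $\rho$. Let $Z\to T$ be its initial algebra or its terminal coalgebra in $\Rep$. Then $Z\cong\sum_{i:I}\prod_{a:A_i}Z_{t(a)}$. So each $z$ has a root $i\in I$, which depends continuously on $z$, and children $z.a$ for $a\in A_i$. For fixed $i$ and $a$, the function $z\mapsto z.a$ is continuous on the points with root $i$.

Let $\sim_0$ be the full relation on $Z$. Let $z\sim_{n+1}z'$ mean that $z$ and $z'$ have the same root and $z.a\sim_nz'.a$ for all $a$. The intersection $\sim$ of these relations is equality. For the terminal coalgebra, the subspace $\sim$ of $Z\times_TZ$ carries a coalgebra structure for which both projections are morphisms, so the projections agree. For the initial algebra, the subspace of points related only to themselves is a subalgebra, so it is all of $Z$.

We show by induction on $n$, for all $\beta$ at once, that a continuous $f:L_\beta\to Z$ takes $\sim_n$-related values on $L_{\beta+\rho\cdot n}$. The case $n=0$ is trivial. For the step, the root of $f$ has a constant value $i$ on $L_{\beta+\rho}$. For each $a\in A_i$, the function $f(-).a$ is continuous on $L_{\beta+\rho}$. It therefore takes $\sim_n$-related values on $L_{\beta+\rho+\rho\cdot n}=L_{\beta+\rho\cdot(n+1)}$, as required. Hence $Z$ has depth at most $\rho\cdot\omega<\Lambda$.

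Since $\cS$ is full, all these constructions keep their universal properties in $\cS$, and extensivity is inherited.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $P$ be the container $\{\infty\}\to\Ninf$. By Lemma~\ref{lem:closed}, the functor~\eqref{eq:bad} is computed over $\cS$ as it is over $\Rep$. Suppose that $a:\unit+P\star\widehat V\to V$ is cartesian and that $\sh V$ has depth at most $\rho<\Lambda$. Call $v\in\sh V$ \emph{true} if $V_v$ is non-empty, and \emph{false} otherwise.

A sequence $(v_k)_k$ in $\sh V$ and a point $e\in\Ninf$ determine a question to $P\star\widehat V$. It consists of $(v_k)_k$ and the constant function $\prod_kV_{v_k}\to\Ninf$ with value $e$. Composing with $\sh a$ gives a computable map
\[
\theta:\sh V^\N\times\Ninf\longrightarrow\sh V
\]
with two properties.
\begin{itemize}
\item $\theta((v_k)_k,e)$ is true if and only if all $v_k$ are true and $e=\infty$. This holds because $a$ is cartesian and every sequence in a represented space is continuous.
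\item If some $v_k$ is false, then $\theta((v_k)_k,e)$ does not depend on $e$. This holds because the constant function then has empty domain.
\end{itemize}

By recursion on $\beta<\Lambda$, we construct continuous functions $f_\beta:L\to\sh V$ such that $f_\beta(z)$ is true exactly when $z\in L_\beta$. Let $f_0$ be constant at the image under $\sh a$ of the question of $\unit$. At a successor, put
\[
f_{\beta+1}(z)=\theta\bigl((f_\beta(z))_k,\ p_\beta\bigr),\qquad\text{where $p$ is any name of $z$.}
\]
This does not depend on $p$. If $z\in L_\beta$, then $z$ determines $p_\beta$. Otherwise $f_\beta(z)$ is false, and the second property of $\theta$ applies. The formula also gives a continuous realizer. The value is true exactly when $z\in L_\beta$ and $p_\beta=\infty$, that is, when $z\in L_{\beta+1}$.

At a limit $\lambda$, choose a sequence $(\beta_k)_k$ cofinal in $\lambda$, and put $f_\lambda(z)=\theta((f_{\beta_k}(z))_k,\infty)$. A countable tuple of continuous realizers is continuous, so $f_\lambda$ is continuous. It is true exactly on $\bigcap_kL_{\beta_k}=L_\lambda$.

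By the depth bound, $f_{\rho+1}$ is constant on $L_\rho$. But it is false at $(\rho,0)$ and true at $(\rho+1,0)$, a contradiction.
\end{proof}

The functor~\eqref{eq:bad} has no parameters, and extensional type theory with $\cW$- and $\cM$-types, without universes, can be interpreted in $\cS$. So that theory cannot construct a fixpoint of it, although Theorem~\ref{thm:yes} provides one in $\Rep$.

\section{Operators definable as nested fixpoints}\label{sec:operators}

\subsection{Iterating iterations}

\begin{example}
Every expression built from variables, constants, $+$, $\times$, $\otimes$, $\star$, $\mu$ and $\nu$ denotes a $0$-nested functor over every $\PiWM$-category, by Theorem~\ref{thm:yes}(1). This covers
\[
\mu X.\ P+X\otimes X+X\star X,\qquad
\nu X.\ \unit\times(X\star X),\qquad
\nu X.\,\mu Y.\ P+(X\otimes Y)\star Y .
\]
The first describes well-founded series-parallel schedules of calls to $P$. The second is a coinductive version of the bushes of~\cite{BM}. The third alternates binders, and its body is not fibred in $Y$.
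\end{example}

Write $P\le Q$ if there is a morphism $P\to Q$. The operator $X^\diamond=\mu Y.\,\unit+Y\star X$ is $0$-nested, and $X^\infty=\zeta Y.\,Y\star X$ is $\bN$-nested. Both may therefore be iterated by a further binder.

\begin{corollary}
Over $\Rep$, and over every topos with a natural number object, there is a functor
\[
P\longmapsto P^\dagger=\mu X.\ \unit+P+X\star X+X^\infty .
\]
The container $P^\dagger$ is least, for $\le$, among the $Q$ such that $\unit\le Q$, $P\le Q$, $Q\star Q\le Q$ and $Q^\infty\le Q$.
\end{corollary}
\begin{proof}
The functor exists by Theorem~\ref{thm:yes}. A container satisfies the four inequalities exactly when it carries an algebra structure, so minimality follows from initiality.
\end{proof}

Pradic and Price suggest the countable ordinal iteration of~\cite{Pauly} as a target for stronger fixpoint theorems. The operator $P^\dagger$ is an extensional construction of that kind. We do not claim that the two agree.

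\subsection{Why $\zeta$ needs a fibred variable}

Call a coalgebra \emph{cartesian} if its structure map is. If $F$ is fibred polynomial, the coalgebra $Z=\zeta F$ has the following property, which makes sense for any endofunctor.
\begin{itemize}
\item[$(*)$] For every cartesian coalgebra $X$, there are a coalgebra $X'$ and coalgebra morphisms $X\xleftarrow{e}X'\xrightarrow{g}Z$, with $e$ vertical and $g$ cartesian.
\end{itemize}
Such a span maps both the questions and the answers of $X$ forwards into $Z$. It is the existence half of the two terminality properties that define $\zeta F$. To obtain it, let $\sh g$ be the $F_0$-coalgebra morphism $\sh X\to\sh Z$, and put $X'=\sh g^*Z$. Pullback along $\sh g$ is a right adjoint that commutes with the functors on answers, so it preserves their terminal coalgebras~\cite{HJ}. Since $X$ is cartesian, its answers form a coalgebra, and $e^\sharp$ is the map from it to the answers of $X'$.

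\begin{proposition}\label{prop:nozeta}
Over $\Set$, no coalgebra of $F(X)=(\unit+\unit)\star X$ satisfies $(*)$.
\end{proposition}

\begin{proof}
A question to $F(X)$ is a pair $(s,f)$ with $f:X_s\to2$, and its set of answers is $X_s$. Given $Z$, choose a set $A$ of larger cardinality than every $Z_z$. Let $X$ have questions $\{\bullet\}+2^A$, each with answers $A$. Define a cartesian coalgebra by $\bullet\mapsto(\bullet,\lambda a.0)$ and $f\mapsto(\bullet,f)$, with identity backward maps.

Suppose that $e$ and $g$ are as in $(*)$. Let the structure map of $X'$ send $f\in2^A$ to $(s,f')$. Since $e$ is a vertical coalgebra morphism, $(s,f'\circ e^\sharp_s)=(\bullet,f)$. Thus every $f:A\to2$ factors through $e^\sharp_\bullet:A\to X'_\bullet$, and so $e^\sharp_\bullet$ is injective. But $X'_\bullet\cong Z_{\sh g(\bullet)}$, which contradicts the choice of $A$.
\end{proof}

\appendix
\section{Supplementary material on indexing}\label{app}

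In $\Set$ and in $\Rep$, two maps are equal as soon as they agree on all maps out of subterminal objects. In $\Rep$, a point with name $p$ is reached from the one-point space whose only name is $p$.

\begin{lemma}
Suppose that $\cC$ has this property. Then every functor that is fibred polynomial in the unindexed sense is isomorphic to one of the form~\eqref{eq:nf}, and so extends to an indexed one.
\end{lemma}

\begin{proof}
We write the proof for one argument. With several arguments, every object involved carries in addition a map to $\{1,\dots,k\}$.

Write $F_0(S)=\sum_{i:I}S^{A_i}$, and let the functor on answers at $S=1$ be given by $1\leftarrow B\to J\to I$. Since $F$ preserves cartesian morphisms, $F_S(1)$ is $J_S=F_0(S)\times_IJ$. Being polynomial, $F_S$ lifts to a functor $\cC/S\to\cC/J_S$ with a left adjoint $\ell_S$. For $u:S\to S'$, the coherent isomorphisms $F_Su^*\cong(F_0u)^*F_{S'}$ correspond, by passing to left adjoints, to coherent isomorphisms $\Sigma_u\ell_S\cong\ell_{S'}\Sigma_{J_u}$.

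The case $S'=1$ identifies the domain of $\ell_S(Z)$ with $Z\times_JB$, naturally in $Z$. So $\ell_S$ is determined by one map $t_S:J_S\times_JB\to S$. By coherence, the isomorphisms for general $u$ become identities of $Z\times_JB$, and $t$ is natural in $S$. Thus $F$ is determined up to isomorphism by $F_0$, $J$, $B$ and a natural transformation
\[
t_S:\ \Psi(S)=\sum_{i,j,b}S^{A_i}\longrightarrow S .
\]

We claim that $t$ is strong, that is, $t_{\Gamma\times S}(\mathrm{st}(\gamma,x))=(\gamma,t_S(x))$, where $\mathrm{st}$ is the strength of $\Psi$. The second components agree by naturality. For the first, it suffices to consider $\gamma:W\to\Gamma$ and $x:W\to\Psi(S)$ with $W$ subterminal. Then $\mathrm{st}(\gamma,x)=\Psi(\gamma\times S)\circ\mathrm{st}(\id_W,x)$. By naturality, the first component is $\gamma$ composed with an endomorphism of $W$, which must be the identity.

Strong natural transformations between polynomial functors come from container morphisms~\cite[Theorem~2.12]{GK}. Hence $t_S(i,j,b,f)=f(\alpha b)$ for some $\alpha:B_{ij}\to A_i$. The functor~\eqref{eq:nf} has the same data $F_0$, $J$, $B$ and $t$, so it is isomorphic to $F$.
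\end{proof}

\end{document}
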